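\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Singular values and Lyapunov exponents for products of\\ dependent random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of $M$ real or complex random matrices of size $N$ whose factors are not independent. We first prove that a product can be cut into pieces, with a controlled loss for all partial products of singular values, wherever its factors contain a Gaussian summand. This summand may be the same matrix every time. We deduce Newman's triangle law for the singular values and the moduli of the eigenvalues, for $M,N\to\infty$ at any relative speed. The matrix elements may depend on time in an arbitrary way, provided that they have a Gaussian component on a sparse set of times. In particular the law holds for one frozen, infinitely smooth Gaussian matrix field read along the orbits of any ergodic volume preserving map of a torus. No mixing, entropy or arithmetic condition is needed. Adding an arbitrarily small multiple of this field to any bounded matrix function makes the limits $M\to\infty$ and $N\to\infty$ commute. At finite $N$ we recover the individual exponents of the independent Gaussian product, with an explicit error, when factors are reused in any order after a waiting time. As an example we compute the mutual information of a deep MIMO channel with correlated layers.
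\end{abstract}

\section{Introduction}\label{intro}

Products of random matrices are a standard model for the growth of perturbations in chaotic and disordered systems \cite{CPV}, and for signals that cross many layers of scatterers \cite{Mueller}. When the factors are independent and Gaussian the model is exactly solvable. For complex factors Akemann, Kieburg and Wei found all correlation functions of the singular values, for every matrix size $N$ and every number of factors $M$ \cite{AKW}. The limit $M\to\infty$ gives the Lyapunov exponents, which are known explicitly \cite{Newman,Forrester,ABK}. At large $N$ their exponentials have the density $2x$ on $[0,1]$. This is Newman's triangle law.

Such formulas are useful because they are expected to be universal. The Gaussian distribution can indeed be replaced by others, as shown by Isopi and Newman for $M=\infty$ \cite{IN}, and by Hanin and Jiang when $M$ and $N$ grow together \cite{HJ}, after the Gaussian result \cite{HP}. These theorems keep the independence of the factors, which is the less realistic assumption. In a driven system the factors are values of one matrix function along one trajectory, and no new randomness arrives as time goes on. Numerical work nevertheless finds random matrix behaviour in the Lyapunov spectra of deterministic systems \cite{LPRV,HST}.

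At fixed $M$ dependence causes little difficulty. For example, the limiting singular value density of a word in independent Gaussian matrices depends only on the length of the word \cite{DP}, and a subsequent limit $M\to\infty$ gives the triangle law \cite{Kargin,Tucci}. Lyapunov exponents need the opposite order of limits. Directions that were expanded for a long time may later be contracted, and no knowledge about products of bounded length excludes this. Such cancellations do occur, even generically among continuous matrix functions without a dominated splitting \cite{BV}. For independent factors they are ruled out by conditioning on the past. For a quasi-periodic drive this is of no help, because the past determines the future.

Here we show that one Gaussian matrix, drawn once, can replace all this fresh randomness. We obtain the triangle law and the exchange of the two limits for drives as rigid as an irrational rotation. To our knowledge this is new for drives of zero entropy. We do need one condition on the dependence, namely a Gaussian component supported on a sparse set of times. Without it we prove only a one-sided bound.

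The proof rests on Herman's idea of bounding an averaged exponent by the leading coefficient of a polynomial \cite{Herman}. Knill combined that idea with first returns to a small set \cite{Knill}, and Avila developed it further \cite{Avila}, both in order to prove density of positive exponents for $2\times2$ matrices. Other positivity results for quasi-periodic products use a large coupling \cite{Chan,DK}. Gluing long blocks with independent noise is known from \cite{LY,FGQ}, and the regularisation of the eigenvalues of one large matrix by a Gaussian summand is due to \'Sniady \cite{Sniady}. What we add is a gluing inequality for all exterior powers that needs no independence in time, and whose loss is of order $N$ per cut.

The inequality is derived in section \ref{cut}. In section \ref{lyap} we apply it to reused factors at finite $N$ (subsection \ref{finite}), to the triangle law (subsection \ref{triangle}), to deterministic drives (subsection \ref{drive}) and to general matrix functions (subsection \ref{exchange}). Section \ref{app} treats the mutual information, and section \ref{conc} lists what remains open. Two appendices contain Gaussian averages and the analysis of short products.

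\section{Cutting a product into pieces}\label{cut}

All matrices have elements in $\F=\mathbb R$ ($\beta=1$) or $\F=\mathbb C$ ($\beta=2$). Gaussian families are centred, and jointly circularly symmetric if $\F=\mathbb C$. Given a random sequence $\xi=(\xi_1,\xi_2,\ldots)$ in $\F$, we take $N^2$ independent copies $\xi^{ab}$ of the whole sequence and call
\begin{equation}\label{gen}
(X_t)_{ab}=\xi_t^{ab}/\sqrt N\,,\qquad a,b=1,\ldots,N,
\end{equation}
the matrices \emph{generated} by $\xi$. We refer to $t$ as time.

Let an $N\times N$ matrix $A$ have singular values $\sigma_1\ge\ldots\ge\sigma_N$ and eigenvalues $|z_1|\ge\ldots\ge|z_N|$. For $1\le k\le N$ we put
\begin{equation}
S_k(A)=\sum_{j=1}^k\ln\sigma_j=\ln\|\wedge^kA\|\,,\qquad Z_k(A)=\sum_{j=1}^k\ln|z_j|\,,\qquad h=k\ln\frac{eN}{k}\,,
\end{equation}
where $\wedge^kA$ is the matrix of $k\times k$ minors. Note that $k\le h\le N$ and $\binom Nk\le e^h$. We will use
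\begin{gather}
\frac kN\ln|\det A|\le Z_k(A)\le S_k(A)\le\Tr A^\dag A\,,\label{basic1}\\
S_k(AB)\le S_k(A)+S_k(B)\,,\qquad \ln|\Tr\wedge^kA|\le Z_k(A)+h\,.\label{basic2}
\end{gather}
The middle inequality in eq.~\eqref{basic1} is Weyl's. The last one in eq.~\eqref{basic2} holds because the trace is the $k$-th elementary symmetric function of the eigenvalues.

We seek a converse to the subadditivity of $S_k$. Let $\Gamma_1,\ldots,\Gamma_s$ be generated by a Gaussian vector $(\gamma_1,\ldots,\gamma_s)$ with $\E|\gamma_j|^2=\phi_j^2>0$. Its correlations are arbitrary, so that all $\Gamma_j$ may be equal. For deterministic matrices $A_j,Q_j$ consider
\begin{equation}\label{Pi}
\Pi=Q_s(A_s+\Gamma_s)\cdots Q_1(A_1+\Gamma_1)\,.
\end{equation}
The logarithms below have integrable positive parts. Hence their averages exist in $[-\infty,\infty)$ and can be taken in any order.

We begin by isolating a block of rank $k$. Fix $N\times k$ matrices $U,V$ over $\F$ with orthonormal columns, and write
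\begin{equation}
\Gamma_j=UB_jV^\dag+D_j\,,\qquad B_j=U^\dag\Gamma_jV\,.
\end{equation}
The family $(B_j)$ is independent of the family $(D_j)$. This is clear when $U$ and $V$ consist of coordinate vectors. The general case follows because the joint law of the $\Gamma_j$ is invariant under $\Gamma_j\to W\Gamma_jW'$, for orthogonal or unitary $W,W'$ not depending on $j$. Let $(B_j')$ be a copy of $(B_j)$, independent of everything else. For each $\zeta=e^{i\theta}$ the law of $\Pi$ is unchanged when we replace all $B_j$ by
\begin{equation}
B_j\cos\theta+B_j'\sin\theta=\zeta\,C_j+\zeta^{-1}\,\frac{B_j+iB'_j}{2}\,,\qquad C_j=\frac{B_j-iB'_j}{2}\,.
\end{equation}
We denote the resulting product by $\Pi(\zeta)$.

Each $k\times k$ minor of the modified factor $A_j+\Gamma_j$ is a Laurent polynomial in $\zeta$ with no power above $\zeta^k$. The coefficients of $\zeta^k$ form the matrix
\begin{equation}
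\wedge^k(UC_jV^\dag)=\det C_j\;(\wedge^kU)(\wedge^kV)^\dag\,.
\end{equation}
It has rank at most one and does not involve $A_j$. Consequently the top coefficient of the trace factorises,
\begin{equation}
\Tr\wedge^k\Pi(\zeta)=\zeta^{ks}\prod_{j=1}^s\det C_j\,\det(V^\dag Q_jU)+\text{lower powers of }\zeta\,.
\end{equation}
By Jensen's formula, the mean of $\ln|F|$ over the unit circle is at least the logarithm of the modulus of the top coefficient, for any Laurent polynomial $F$. Averaging also over the Gaussian matrices, we get
\begin{equation}\label{jensen}
\E\ln|\Tr\wedge^k\Pi|\ge\sum_{j=1}^s\Big(\E\ln|\det C_j|+\ln|\det(V^\dag Q_jU)|\Big)\,.
\end{equation}
Only the marginal laws of the $C_j$ appear here. This is why their correlations do not matter.

The left hand side of eq.~\eqref{jensen} does not depend on $U$ and $V$, so we may average over independent Haar distributed $U$ and $V$. For both values of $\beta$ the elements of $C_j$ are independent complex Gaussians of variance $\phi_j^2/(2N)$. In appendix \ref{gauss} we show that
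\begin{equation}\label{two}
\E\ln|\det C_j|\ge k\ln\phi_j-\tfrac32h\,,\qquad \E_{U,V}\ln|\det(V^\dag QU)|\ge S_k(Q)-3h\,.
\end{equation}
Together with eq.~\eqref{basic2} this proves the first main result.

\medskip\noindent{\bf Theorem 1.} {\it For all $N$, $1\le k\le N$, $s\ge1$, all matrices $A_j,Q_j$ and all correlations among the $\gamma_j$, the product \eqref{Pi} satisfies}
\begin{equation}\label{main1}
\E\,S_k(\Pi)\ge\E\,Z_k(\Pi)\ge\sum_{j=1}^s\Big(S_k(Q_j)+k\ln\phi_j-6h\Big)\,.
\end{equation}

\subsection{Long products as sums of short ones}\label{sums}

We now consider $P_M=X_M\cdots X_1$ with $X_t=X_t'+\Gamma_t$. The $\Gamma_t$ are generated by a Gaussian sequence $\gamma$ with $\E|\gamma_t|^2=\phi_t^2\ge0$. The family $(X_t')$ is independent of $(\Gamma_t)$, and we only require that for some constant $K$
\begin{equation}\label{K}
\E\Tr X_t^\dag X_t\le KN\,,\qquad \E\ln|\det X_t|\ge-KN\,.
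\end{equation}
By eqs.~\eqref{basic1} and \eqref{basic2}, a product $Q$ of any $m$ of the factors then obeys
\begin{equation}\label{crude}
-Kkm\le\E\,Z_k(Q)\le\E\,S_k(Q)\le KNm\,.
\end{equation}

Call a time \emph{marked} if $\phi_t>0$. A \emph{gap} is the set of times strictly between two consecutive marked times in $[1,M]$. Given an integer $r\geq1$, a gap is \emph{short} if it has at most $2r$ elements. Let $Q_I$ be the ordered product of the factors in the gap $I$, with $Q_\emptyset=\mathbf 1$, and define
\begin{equation}
\Sigma_M=\sum_{I\ \rm short}\E\,S_k(Q_I)\,,\qquad e_M=\sum_{t\le M\ \rm marked}\Big(1+\ln^+\frac1{\phi_t}\Big)\,.
\end{equation}
Let $n_M$ be the number of unmarked times $t\le M$ that lie in no short gap. For each of them one of the windows $[t-r,t)$ and $(t,t+r]$ contains no marked time of $[1,M]$.

A cyclic permutation of the factors preserves the eigenvalues and brings $P_M$ into the form \eqref{Pi}. The matrices $Q_1,\ldots,Q_{s-1}$ are the gap products, and $Q_s$ collects the factors before the first and after the last marked time. They are all fixed once we condition on $(X'_t)$. We apply eq.~\eqref{main1}, and use eq.~\eqref{crude} for $Q_s$ and for the gaps that are not short. This gives the lower bound in
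\begin{equation}\label{sandwich}
\Sigma_M-Kk\,n_M-6h\,e_M\le\E\,Z_k(P_M)\le\E\,S_k(P_M)\le\Sigma_M+KN(n_M+e_M)\,.
\end{equation}
The upper bound follows from subadditivity and eq.~\eqref{crude}. If no time is marked, then $n_M=M$ and both bounds reduce to eq.~\eqref{crude}.

\section{Singular values and Lyapunov exponents}\label{lyap}

By a Ginibre matrix we mean one with independent Gaussian elements of variance $1/N$. For independent Ginibre factors the sum of the $k$ largest Lyapunov exponents is \cite{Newman,Forrester}
\begin{equation}\label{LNk}
\Lambda_{N,k}=\frac12\sum_{j=1}^k\left[\psi\Big(\frac{\beta(N-j+1)}2\Big)+\ln\frac2{\beta N}\right]\le0\,,
\end{equation}
where $\psi$ is the digamma function. When $k/N\to\kappa\in(0,1)$ we have
\begin{equation}\label{Lk}
\frac{\Lambda_{N,k}}N\to\Lambda(\kappa)=\frac12\int_0^\kappa\ln(1-u)\,du\,.
\end{equation}
In appendix \ref{gauss} we check that a product $Q$ of $m$ independent Ginibre matrices satisfies
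\begin{equation}\label{indep}
0\le\E\,S_k(Q)-m\Lambda_{N,k}\le\tfrac32h\,,\qquad \E\big(S_k(Q)-m\Lambda_{N,k}\big)_+\le\tfrac32h+\sqrt{2km}\,.
\end{equation}
In the next two subsections subadditivity controls the positive part of a deviation $Y$, and eq.~\eqref{sandwich} controls its mean. The two are combined by means of $\E|Y|=2\,\E Y_+-\E Y$.

\subsection{Reused factors at finite $N$}\label{finite}

Let $G_1,G_2,\ldots$ be independent Ginibre matrices and $X_t=G_{a(t)}$. The sequence of labels $a(t)$ is deterministic, and we assume only that any $R$ consecutive labels are distinct. Let $R\ge4$ and $M\ge R^2$. We split $P_M$ into at most $2M/R$ blocks of length at most $R$. Then eq.~\eqref{indep} gives
\begin{equation}\label{up1}
\E\Big(\frac{S_k(P_M)}M-\Lambda_{N,k}\Big)_+\le\frac{3h}R+2\sqrt{\frac{2k}R}\,.
\end{equation}

For the lower bound choose any set of labels. At the times carrying these labels put $\Gamma_t=X_t$ and $X'_t=0$, and at all other times put $\Gamma_t=0$ and $X'_t=X_t$. Eq.~\eqref{K} holds with $K=3/2$, see appendix \ref{gauss}. With $r=\lfloor R/2\rfloor$ the factors in a short gap are independent. Thus $\Sigma_M\ge M\Lambda_{N,k}$, by eq.~\eqref{indep} and $\Lambda_{N,k}\le0$.

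We average eq.~\eqref{sandwich} over the set of labels, selecting each label independently with probability $p=(\ln R)/r<1$. The mean of $e_M$ is $pM$. The set $[t-r,t)\cap[1,M]$ contains no marked time with probability $(1-p)^{\min(r,t-1)}$, and similarly on the other side of $t$. Hence the mean of $n_M$ is at most $2Me^{-pr}+2/p$, and
\begin{equation}
\frac{\E\,Z_k(P_M)}M-\Lambda_{N,k}\ge-6hp-3k\Big(\frac1R+\frac1{pM}\Big)\,.
\end{equation}
Combining this with eq.~\eqref{up1} and $Z_k\le S_k$, we obtain the following.

\medskip\noindent{\bf Theorem 2.} {\it Let any $R\ge4$ consecutive labels be distinct, and let $M\ge R^2$. With an absolute constant $C$ we have for all $N$ and $k$}
\begin{equation}\label{main2}
\E\Big|\frac{S_k(P_M)}M-\Lambda_{N,k}\Big|+\E\Big|\frac{Z_k(P_M)}M-\Lambda_{N,k}\Big|\le C\Big(\frac{h\ln R}R+\sqrt{\frac kR}\Big)\,.
\end{equation}

The summands in eq.~\eqref{LNk} are at least $1/(2N)$ apart. For $R\gg N^3$ each exponent is therefore located to within a small fraction of the spacing. This holds however long the product is, and even when the supply of matrices is finite.

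\subsection{The triangle law}\label{triangle}

At large $N$ no independence between neighbouring factors is needed. Let the $X_t$ be generated by a sequence $\xi$ which does not depend on $N$. About the single variables we assume that
\begin{equation}\label{A}
\E\,\xi_t=0\,,\quad\E|\xi_t|^2=1\,,\quad\sup_t\E|\xi_t|^q<\infty\ \text{for all }q\,,\quad\sup_t\|f_t\|_\infty<\infty\,,
\end{equation}
where $f_t$ is the density of $\xi_t$ on $\F$. Throughout this subsection $M,N\to\infty$ along an arbitrary sequence, and $k/N\to\kappa\in(0,1)$.

In appendix \ref{short} we show that eq.~\eqref{A} implies eq.~\eqref{K}, and that for each fixed $m$
\begin{equation}\label{fixed}
\sup_t\E\Big|\frac1NS_k(X_{t+m}\cdots X_{t+1})-F_m(\kappa)\Big|\to0\,,\qquad 0\le F_m(\kappa)-m\Lambda(\kappa)\le\tfrac32\,.
\end{equation}
The number $F_m(\kappa)$ does not depend on the law of $\xi$. We split $P_M$ into blocks of length $m$ and one shorter block, take the limit, and then let $m\to\infty$. This yields
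\begin{equation}\label{up2}
\E\Big(\frac{S_k(P_M)}{NM}-\Lambda(\kappa)\Big)_+\to0
\end{equation}
for every kind of dependence in time.

For the converse we introduce the condition announced above. A \emph{Gaussian component} of $\xi$ is a Gaussian sequence $\gamma$ such that $\xi$ has the law of $\xi'+\gamma$, with $\xi'$ independent of $\gamma$. If $\xi$ is itself Gaussian, every set of times gives such a component: we subtract from $\xi$ its conditional expectation given the values outside the set. We call $\gamma$ \emph{well spread} if
\begin{equation}
\delta_r=\limsup_{M\to\infty}\frac1M\,\#\{t\le M:\ [t,t+r)\text{ contains no marked time}\}
\end{equation}
tends to zero as $r\to\infty$. The \emph{cost} of $\gamma$ is $\limsup_Me_M/M$. Let $\eps(\xi)$ be the infimum of the costs of all well spread components, and $\infty$ if there is none. For instance, components of fixed variance supported on the multiples of arbitrarily large integers give $\eps(\xi)=0$.

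Fix a well spread component and $r$. We have $\limsup n_M/M\le2\delta_r$. Applying eq.~\eqref{fixed} for $m\le2r$, and using $\Lambda(\kappa)\le0$, we get $\Sigma_M\ge NM(\Lambda(\kappa)-o(1))$. Since $k\le h\le N$, eq.~\eqref{sandwich} becomes
\begin{equation}
\liminf\frac{\E\,Z_k(P_M)}{NM}\ge\Lambda(\kappa)-2K\delta_r-6\limsup\frac{e_M}M\,.
\end{equation}
We let $r\to\infty$, take the infimum over components, and combine the outcome with eq.~\eqref{up2}. This proves eq.~\eqref{main3} below.

When $\eps(\xi)=0$ we can pass to single singular values. By their ordering, $\ln\sigma_k$ lies between $(S_{k+l}-S_k)/l$ and $(S_k-S_{k-l})/l$. Choosing $l$ as an arbitrarily small fraction of $N$ shows that $M^{-1}\ln\sigma_k\to\Lambda'(\kappa)$ in probability. The same argument applies to $|z_k|$. We have reached the second main result.

\medskip\noindent{\bf Theorem 3.} {\it Assume eq.~\eqref{A}. Let $M,N\to\infty$ at any relative speed, and $k/N\to\kappa\in(0,1)$. Then
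\begin{equation}\label{main3}
\limsup\E\Big|\frac{S_k(P_M)}{NM}-\Lambda(\kappa)\Big|\le6\,\eps(\xi)\,,
\end{equation}
and the same holds for $Z_k$. If $\eps(\xi)=0$, then both $\sigma_k^{1/M}$ and $|z_k|^{1/M}$ converge in probability to $\sqrt{1-\kappa}$. Thus the empirical distributions of the $\sigma_j^{1/M}$ and of the $|z_j|^{1/M}$ converge weakly, in probability, to the density $2x$ on $[0,1]$.}

\subsection{Deterministic drives}\label{drive}

Let $T$ be an ergodic measure preserving map of a probability space $(\Omega,\mu)$. Let $\xi(\omega)$ be a jointly measurable random field on $\Omega$ which satisfies eq.~\eqref{A} uniformly in $\omega$. From $N^2$ copies we form the matrix field $X(\omega)$ as in eq.~\eqref{gen}. We draw it once, and set
\begin{equation}
X_t=X(T^t\omega)\,.
\end{equation}
Almost surely $\ln^+\|X\|$ is $\mu$-integrable. By Kingman's subadditive ergodic theorem \cite{Kingman} we then have, for almost all $\omega$,
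\begin{equation}\label{king}
\lim_{M\to\infty}\frac{S_k(P_M)}M=\inf_M\frac1M\int S_k(P_M)\,d\mu\equiv L_k\,,
\end{equation}
and the infimum is also a limit. The Lyapunov exponents are $\lambda_k=L_k-L_{k-1}$, with $L_0=0$.

Suppose that the field has the finite dimensional laws of $\xi'(\omega)+g\,\varphi(\omega)$. Here $g$ is one standard Gaussian variable, independent of $\xi'$, and $\varphi$ is a deterministic function that is not zero almost everywhere. Then $\gamma_t=g\,\varphi(T^t\omega)$ is a Gaussian component along each orbit. By Birkhoff's theorem, for almost every $\omega$ its cost is
\begin{equation}\label{cost}
\eps[\varphi]=\int_{\{\varphi\ne0\}}\Big(1+\ln^+\frac1{|\varphi|}\Big)d\mu\,,
\end{equation}
and $\delta_r$ is the measure of the set of points that avoid $\{\varphi\neq0\}$ for $r$ steps. This measure tends to zero by ergodicity, so the component is well spread. Theorem 3 thus applies along almost every orbit.

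It also covers $M=\infty$. Fix a typical $\omega$. Fatou's lemma bounds $\E|L_k/N-\Lambda(\kappa)|$ by the lower limit in $M$ of the expectation in eq.~\eqref{main3}, and for each $N$ we choose an $M\geq N$ that attains this lower limit up to $1/N$. Hence
\begin{equation}\label{infty}
\limsup_{N\to\infty}\E\Big|\frac{L_k}N-\Lambda(\kappa)\Big|\le6\inf_\varphi\eps[\varphi]\,.
\end{equation}

We evaluate the infimum in two cases. The first is $X(\omega)=G_{a(\omega)}$, with independent Ginibre matrices and a measurable label $a:\Omega\to\mathbb N$. The indicator function of one label is an admissible $\varphi$, and its cost is the measure of that label.

The second is a stationary Gaussian field on the torus $\Omega=\mathbb R^d/\mathbb Z^d$ with Lebesgue measure,
\begin{equation}\label{field}
\E\,\xi(x)\overline{\xi(y)}=\sum_{n\in\mathbb Z^d}w_n^2\,e^{2\pi in\cdot(x-y)}\,,\qquad w_n\ge c\,e^{-|n|^b}\quad\text{for some }c>0,\ 0<b<\tfrac13\,.
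\end{equation}
We take $w_n=w_{-n}$, $\sum w_n^2=1$ and $\sum w_n<\infty$. If $w_n$ is proportional to the lower bound, the field is infinitely differentiable. A smooth real function $\varphi$ with $\sum|\hat\varphi(n)|^2/w_n^2=1$ is admissible. Indeed, by the Cauchy--Schwarz inequality the covariance remains positive semidefinite after we subtract $\varphi(x)\varphi(y)$.

To construct $\varphi$ choose $b'<1/2$ with $1/\alpha\equiv1/b-1/b'>1$, and put $\nu=b'/(1-b')<1$. Let $\chi(x)=\exp[-x^{-\nu}-(1-x)^{-\nu}]$ on $(0,1)$, and $\chi=0$ elsewhere. This function belongs to the Gevrey class of order $1/b'$, so that $|\hat\chi(y)|\le C\exp[-c_1|y|^{b'}]$ with $c_1>0$ \cite{Rodino}. For $0<\rho<1$ let $\chi_\rho(x)=\prod_{i=1}^d\chi(x_i/\rho)$. The maximum of $2y^b-c_1(\rho y)^{b'}$ over $y\ge0$ is a constant times $\rho^{-\alpha}$. Therefore
\begin{equation}
\mathcal N_\rho^2\equiv\sum_n\frac{|\hat\chi_\rho(n)|^2}{w_n^2}\le C\sum_n\exp\big[2|n|^b-2c_1|\rho n|^{b'}\big]\le C\rho^{-d}\exp[C\rho^{-\alpha}]\,.
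\end{equation}
Since $\nu<1$, the function $\ln\chi$ is integrable on $(0,1)$. For $\varphi=\chi_\rho/\mathcal N_\rho$ we find
\begin{equation}
\eps[\varphi]\le\rho^d\Big(1+\ln^+\mathcal N_\rho+d\int_0^1|\ln\chi(x)|\,dx\Big)\le C\rho^{d-\alpha}\,,
\end{equation}
which tends to zero with $\rho$ because $\alpha<1$. This establishes the third main result.

\medskip\noindent{\bf Theorem 4.} {\it Let $T$ be any ergodic volume preserving map of the torus, and let $X(\omega)$ be built from the field \eqref{field}. Then, as $N\to\infty$ and $k/N\to\kappa\in(0,1)$,
\begin{equation}\label{main4}
\lambda_k\to\tfrac12\ln(1-\kappa)\quad\text{in probability}.
\end{equation}
Along almost every orbit the conclusions of Theorem 3 hold with $\eps(\xi)=0$. The same is true for $X(\omega)=G_{a(\omega)}$ over any ergodic system in which infinitely many labels have positive measure. If at least $D$ labels have positive measure, the right hand side of eq.~\eqref{infty} is at most $6/D$.}
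\medskip

All irrational rotations are included, also those with Liouville frequency. The field may moreover be far from Gaussian. Let $\tilde\xi$ be any independent centred field of unit variance with uniformly bounded moments, and let $0<\eta\le1$. Then $\sqrt{1-\eta^2}\,\tilde\xi+\eta\,\xi$ satisfies eq.~\eqref{A}, and $\eta\varphi$ is admissible for it. The cost grows by at most $\rho^d\ln(1/\eta)$, so eq.~\eqref{main4} holds for this field as well.

\subsection{Exchange of limits for general matrices}\label{exchange}

Finally we give up the independence of the matrix elements. Let $A_N(\omega)$ be any measurable matrix function with $\|A_N(\omega)\|\le K_0$, for example a band matrix or a transfer matrix. Let $G(\omega)$ be one of the two Gaussian matrix fields of Theorem 4 for which $\inf\eps[\varphi]=0$, and consider
\begin{equation}\label{pert}
X(\omega)=A_N(\omega)+\eta\,G(\omega)\,,\qquad0<\eta\le1\,.
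\end{equation}
Eq.~\eqref{main1} with $s=1$ and $k=N$ gives $\E\ln|\det X(\omega)|\ge N(\ln\eta-6)$. Hence eq.~\eqref{K} holds with a constant that depends only on $K_0$ and $\eta$.

Fix $\varphi$ and $r$. If $\varphi(\omega)\ne0$ and the gap that follows $\omega$ on its orbit is short, let $f(\omega)$ be the value of $\E\,S_k(Q_I)$ for this gap. Otherwise let $f(\omega)=0$. By eq.~\eqref{crude} we have $|f|\le2rKN$, and $\Sigma_M$ differs from $\sum_{t\le M}f(T^t\omega)$ by at most one term. Moreover $\int n_M\,d\mu\le2r+2M\delta_r$ and $\int e_M\,d\mu=M\eps[\eta\varphi]$. Integrating eq.~\eqref{sandwich} over $\omega$ we obtain
\begin{equation}\label{cauchy}
\Big|\frac1M\int\E\,S_k(P_M)\,d\mu-\int f\,d\mu\Big|\le CN\Big(\eps[\eta\varphi]+\delta_r+\frac rM\Big)\,,
\end{equation}
where $C$ depends only on $K$. Along $M=2^j$ the averages $M^{-1}\int S_k(P_M)\,d\mu$ decrease to $L_k$. By monotone convergence, eq.~\eqref{cauchy} therefore holds for $M=\infty$ too, with $\E L_k$ as its first term. We subtract the two estimates and choose first $\varphi$, then $r$, then $M$. The difference inside the next expectation is nonnegative by eq.~\eqref{king}, so we have proved the following.

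\medskip\noindent{\bf Theorem 5.} {\it For fixed $K_0$, $\eta$, drive and field, the products of the matrices \eqref{pert} satisfy}
\begin{equation}\label{main5}
\lim_{M\to\infty}\ \sup_{N,\,k,\,A_N}\ \frac1N\,\E\Big|\frac1M\int S_k(P_M)\,d\mu-L_k\Big|=0\,.
\end{equation}

In particular, suppose that $N^{-1}\int\E\,S_k(P_M)\,d\mu$ has a large-$N$ limit $\Phi_M(\kappa)$ for each fixed $M$. This is a question about finitely many factors, of the kind treated by free probability. Then $\E L_k/N$ converges to $\lim_M\Phi_M(\kappa)/M$.

For $\eta=0$ the theorem is false. Take the constant matrix $A_N=\mathbf 1+J/2$, with $J$ the nilpotent shift. All its Lyapunov exponents vanish. But $A_N^M$ differs from a circulant matrix by rank at most $M$, so at large $N$ its singular values are distributed as $|1+e^{i\theta}/2|^M$ with $\theta$ uniform.

\section{Application to correlated scattering layers}\label{app}

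In the channel model of \cite{Mueller} a signal passes from $N$ antennas through $M-1$ clusters of scatterers to $N$ receivers, and the channel matrix is $P_M$. For independent Gaussian layers the ergodic mutual information was computed in \cite{AKW}. We now allow the layers to be correlated as in subsection \ref{triangle}, with $\eps(\xi)=0$. Most singular values decay exponentially in $M$, so we let each layer amplify the power by a factor $\tau>1$. With noise at the receivers only, the mutual information is
\begin{equation}
\mathcal I=\ln\det\big(\mathbf 1+\tau^MP_M^\dag P_M\big)\,.
\end{equation}
Since $0\le\ln(1+x)-\ln^+x\le\ln2$, it differs by at most $N\ln2$ from
\begin{equation}
\max_{0\le k\le N}\big[2S_k(P_M)+kM\ln\tau\big]\,,\qquad S_0=0\,.
\end{equation}
The expression in brackets is concave in $k$. After division by $NM$ it converges to $2\Lambda(\kappa)+\kappa\ln\tau$, by Theorem 3. This function has a unique maximum at the interior point $\kappa=1-1/\tau$, so the maxima converge in probability.

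To pass to expectations we note that $\det(\mathbf 1+A^\dag A)=\sum_k\Tr\wedge^k(A^\dag A)$ is submultiplicative in $A$. Thus $0\le\mathcal I/(NM)\le M^{-1}\sum_t\ln(1+\tau N^{-1}\Tr X_t^\dag X_t)$, which is bounded in $L^2$. We conclude that
\begin{equation}
\frac{\E\,\mathcal I}{NM}\to\ln\tau-1+\frac1\tau\,,
\end{equation}
whenever $M,N\to\infty$. To leading order the correlations between the layers cost nothing, and a fraction $1-1/\tau$ of the spatial modes carries the information.

\section{Conclusions and open questions}\label{conc}

We have shown that the Lyapunov spectrum of the Gaussian product ensemble does not rely on independent factors. A Gaussian component on a sparse set of times prevents cancellations on all time scales at once, even when it consists of a single matrix. This gave the triangle law for singular values and eigenvalues at all ratios of $M$ and $N$, the exchange of limits for general bounded matrix functions, and an error bound for individual exponents at finite $N$.

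We have not settled the case of completely arbitrary dependence. For Gaussian sequences we expect the triangle law without any condition, but in general we have only the bound \eqref{up2}. Our method needs a component that vanishes exactly at most times. It therefore does not cover real analytic fields, and for words in $D$ Ginibre matrices it leaves the error $6/D$. The Fibonacci word in two matrices is a simple open case. It is also open whether the local spacing of the exponents is universal for a fixed smooth field, since Theorem 3 concerns the global scale only.

\appendix

\section{Some Gaussian averages}\label{gauss}

Let $g_n\in\F^n$ have independent Gaussian elements of unit variance. Then $\|g_n\|^2$ is Gamma distributed with shape $\beta n/2$ and scale $2/\beta$. Hence $\ln\|g_n\|$ has variance $\psi'(\beta n/2)/4<2$ and mean
\begin{equation}\label{ell}
\ell_n=\frac12\psi\Big(\frac{\beta n}2\Big)+\frac12\ln\frac2\beta\,,\qquad-\frac1{\beta n}\le\ell_n-\frac12\ln n\le0\,.
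\end{equation}
The bounds follow from $\ln x-1/x\le\psi(x)\le\ln x$. By Gram--Schmidt orthogonalisation, the volume spanned by $k$ independent copies of $g_n$ is distributed as a product of independent factors $\|g_n\|\cdots\|g_{n-k+1}\|$. For a Ginibre matrix this gives $\E\ln|\det G|=\Lambda_{N,N}\ge-3N/2$. For the complex $k\times k$ matrix $C_j$ it gives
\begin{equation}
\E\ln|\det C_j|\ge k\ln\phi_j-\frac k2\ln(2N)+\frac12\ln k!-\frac k2\ge k\ln\phi_j-\frac h2-k\,,
\end{equation}
where we used $k!\ge(k/e)^k$. This implies the first bound in eq.~\eqref{two}.

A Haar distributed $U$ is obtained by orthonormalising $k$ independent copies of $g_N$. The modulus of its upper $k\times k$ minor is a ratio of two Gaussian volumes. By invariance, every fixed $N\times k$ matrix $Y$ therefore satisfies
\begin{equation}\label{minor}
\E\ln|\det(U^\dag Y)|=\ln\|\wedge^kY\|-c_{N,k}\,,\qquad c_{N,k}=\sum_{j=1}^k(\ell_{N-j+1}-\ell_j)\le\frac12\ln\binom Nk+k\le\frac32h\,.
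\end{equation}
If the columns of $Y$ are the $k$ leading right singular vectors of $Q$, then $\|\wedge^k(QU)\|\ge e^{S_k(Q)}|\det(Y^\dag U)|$. It follows that
\begin{equation}\label{oneside}
\E_U\ln\|\wedge^k(QU)\|\ge S_k(Q)-\tfrac32h\,.
\end{equation}
The second bound in eq.~\eqref{two} is obtained by averaging first over $V$, with eq.~\eqref{minor} for $Y=QU$, and then over $U$, with eq.~\eqref{oneside}.

Now let $Q$ be a product of $m$ independent Ginibre matrices, independent of $U$. By rotation invariance $W=\ln\|\wedge^k(QU)\|$ is a sum of $m$ independent terms, each with mean $\Lambda_{N,k}$ and variance at most $2k$. We have $W\le S_k(Q)$, and $\E(S_k(Q)-W)\le3h/2$ by eq.~\eqref{oneside}. This proves eq.~\eqref{indep}.

\section{Products of fixed length}\label{short}

Here we derive eqs.~\eqref{K} and \eqref{fixed} from eq.~\eqref{A}. The arguments are standard, compare \cite{DP} for Gaussian words. We give them to show that the joint law in time plays no role. All estimates depend on $\xi$ only through the bounds in eq.~\eqref{A}, which makes them uniform in $t$.

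We start with the determinant of one factor. We have $|\det X_t|=\prod_{n=1}^Nd_n$, where $d_n$ is the distance of a column from the span of the $N-n$ columns before it. Thus $d_n=N^{-1/2}\|Y^\dag x\|$, where $x$ consists of $N$ independent copies of $\xi_t$, and $Y$ is independent of $x$ and has $n$ orthonormal columns. By the Cauchy--Binet formula some $n\times n$ minor of $Y$ has squared modulus at least $\binom Nn^{-1}$. Conditioning on the other coordinates of $x$ shows that $Y^\dag x$ has density at most $C^n(eN/n)^{\beta n/2}$. A ball of radius $y$ in $\F^n$ has volume at most $(Cy/\sqrt n)^{\beta n}$. Hence $d_n\le un/N$ has probability at most $(Cu)^{\beta n}$ for all $u>0$, and
\begin{equation}\label{det}
\big\|\ln^-|\det X_t|\big\|_{L^2}\le\sum_{n=1}^N\Big(\ln\frac Nn+C\Big)\le C'N\,.
\end{equation}
Together with $\E\Tr X_t^\dag X_t=N$ this gives eq.~\eqref{K}.

Next consider $Q=X_m\cdots X_1$ for fixed $m$. The moment $N^{-1}\E\Tr(QQ^\dag)^q$ is $N^{-1-mq}$ times a sum over closed walks with $2mq$ steps. A step from $a$ to $b$ uses the position $(a,b)$ if it belongs to some $X_t$, and the position $(b,a)$ if it belongs to some $X_t^\dag$. Different positions are independent and centred, so in a nonzero term each position is used at least twice. Such a walk has at most $mq+1$ vertices, and walks with fewer vertices contribute $O(1/N)$.

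A walk with $mq+1$ vertices goes around a tree and crosses each edge once in each direction. The two steps over an edge use the same position, so one belongs to some $X_t$ and the other to some $X_{t'}^\dag$. The steps between them are paired among themselves. Let a height start at zero, rise by one at each $X$ and fall by one at each $X^\dag$. Paired steps then join the same two heights. In the word $(X_m\cdots X_1X_1^\dag\cdots X_m^\dag)^q$ only $X_t$ and $X_t^\dag$ join the heights $m-t$ and $m-t+1$. Thus $t=t'$, and each edge has weight $\E|\xi_t|^2=1$.

The limiting moments are therefore those of independent Gaussian factors. They belong to the Fuss--Catalan law, which has compact support and no atoms \cite{BBCC,PZ}. Resampling one row in all $m$ factors changes $Q$ by rank at most $m$, and so changes the fraction of singular values below any level by at most $m/N$. By the Efron--Stein inequality this fraction has variance at most $m^2/N$. The empirical distribution of the $\sigma_j^2$ thus converges in probability to the Fuss--Catalan law.

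Let $y_m(u)$, $0<u<1$, be the decreasing quantile function of that law, which is positive. We write $S_k(Q)/N=\int_0^{k/N}\ln\sigma_{\lceil uN\rceil}\,du$. The integrand is bounded below by $\ln\sigma_k$, which is bounded in probability. The range $u<\delta$ contributes at most $(\delta N^{-1}\Tr Q^\dag Q)^{1/2}$. It follows that in probability
\begin{equation}
\frac{S_k(Q)}N\to F_m(\kappa)=\frac12\int_0^\kappa\ln y_m(u)\,du\,.
\end{equation}
The convergence holds in $L^1$ as well, because both outer terms in
\begin{equation}
-\frac1N\sum_{t=1}^m\ln^-|\det X_t|\le\frac{S_k(Q)}N\le\Big(\frac1N\Tr Q^\dag Q\Big)^{1/2}
\end{equation}
are bounded in $L^2$, by eq.~\eqref{det} and by the moment computation with $q=1$. Finally, $F_m$ can be evaluated with independent Ginibre factors. Then eqs.~\eqref{Lk} and \eqref{indep} give the inequalities in eq.~\eqref{fixed}.

\end{document}
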